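# Boundary traces and integration by parts for fractional-order operators on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a strongly elliptic pseudodifferential operator with a smooth homogeneous symbol of any order $2a>0$, and let $\Omega$ be a bounded Lipschitz domain with boundary distance $d$. When $u$ and $v$ solve homogeneous Dirichlet problems for $P$ and $P^*$, the quotient $u\bar v/d^{2a}$ is shown to have nontangential boundary values almost everywhere (under a mild condition on the symbol if $2a<1$). The integration by parts formula with this boundary term is established for all real symbols, and for nonsymmetric generators of stable Lévy processes with positive jump kernel. For general complex symbols the boundary term need not be integrable.

For real even symbols, the nonhomogeneous Dirichlet problem, where $u/d^{a-1}$ is prescribed on the boundary, is uniquely solvable for all data in $L_2(\partial\Omega)$, with a nontangential maximal estimate. This is a counterpart, for arbitrary real order, of theorems of Dahlberg and of Pipher and Verchota. The Lipschitz constant is unrestricted, and the results for real symbols use no maximum principle.

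## 1. Introduction

On a smooth domain $\Omega\subset\mathbb R^n$, solutions of the homogeneous Dirichlet problem for an elliptic operator $P$ of order $2a$ vanish like a power of the distance $d$ to the boundary. For even symbols the power is $d^a$, and the boundary value of $u/d^a$ takes over the role of the normal derivative [G15]. It is the boundary term in the Pohozaev identity of Ros-Oton and Serra [RS14] and in the integration by parts formulas of [G16]. It is also dual to the datum $u/d^{a-1}$ of the nonhomogeneous local Dirichlet problem [G15], [A15].

Without symmetry the power is $d^\mu$, where $\mu$ depends on the normal direction. Grubb [G22] proved an integration by parts formula and a halfways Green's formula on the halfspace for complex homogeneous symbols of any order, and raised the question of bounded domains. For generators of stable processes, Dipierro, Ros-Oton, Serra and Valdinoci [DRSV22] obtained the formula on $C^{1,\alpha}$ domains.

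These results rest on an expansion of $u$ at the boundary, which requires some continuity of the normal; see [AG23] and [GR26] for regularity results under weak assumptions of that kind. On a Lipschitz domain, $u/d^a$ is in general unbounded and $\mu$ is merely measurable. For differential operators there is nevertheless an $L_2$-theory, due to Dahlberg [D77] and Jerison and Kenig [JK81] in order two, and to Pipher and Verchota [PV95] in higher order. It exploits that the boundary quantities are traces of derivatives of $u$, which solve the same equation. There is no such equation for $u/d^a$.

For fractional orders on Lipschitz domains, Besov and Sobolev estimates are known [BN23], [MY26]. The closest work is that of Colombo, Fernández-Real and Ros-Oton [CFR26]. They prove a Dahlberg theorem for the problem with *exterior* data, using a Pohozaev identity on smooth domains with constants that depend only on the Lipschitz character. These works concern symmetric operators of order less than two that satisfy a maximum principle.

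The present paper constructs the boundary values on the Lipschitz boundary itself, for every order. Since the exponents for $P$ and $P^*$ add up to $2a$, the natural object is the product $u\bar v/d^{2a}$. We show that it has a nontangential limit almost everywhere. For selfadjoint $P$, and for nonsymmetric stable generators, we prove
$$
\int_\Omega\big(Pu\,\partial_j\bar v+\partial_ju\,\overline{P^*v}\big)\,dx=\int_{\partial\Omega}\Gamma(\mu+1)\Gamma(\mu'+1)\,s_0\,\gamma_0(u\bar v/d^{2a})\,\nu_j\,dS .
$$
We then solve the nonhomogeneous local Dirichlet problem with $L_2$-data. The selfadjoint results cover $(-\Delta)^a$ for all $a>0$, as well as anisotropic operators whose kernels change sign, in all dimensions.

*Plan of the paper:* Section 2 states the results and describes the method. Section 3 constructs approximate solutions on graph domains, and Section 4 compares true solutions with them. In Section 5 the boundary values are shown to exist, and the integration by parts formula is reduced to a maximal estimate. This estimate is proved for real symbols in Section 6 and for stable generators in Section 7. Section 8 treats large solutions.

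## 2. Presentation of the main results

Throughout, $n\ge2$ and $P=\operatorname{Op}(p(\xi))$, where $p$ is $C^\infty$ for $\xi\neq0$, homogeneous of degree $2a>0$, and has $\operatorname{Re}p(\xi)>0$ for $\xi\ne0$. For $N\in\mathbb R^n\setminus\{0\}$ set
$$
\delta=\frac{\log p(N)-\log p(-N)}{2\pi i},\quad \mu=a+\delta,\quad\mu'=a-\delta,\quad s_0=e^{-i\pi\delta}p(N),
$$
and $\kappa(N)=\Gamma(\mu+1)\Gamma(\mu'+1)s_0$. Then
$$
p(\tau N)=s_0\,(i\tau)^{\mu}(-i\tau)^{\mu'}\quad\text{for }\tau\in\mathbb R, \tag{2.1}
$$
which is the principal $\mu$-transmission condition of [G22] in the direction $N$. For $P^*$, the exponent $\mu$ is replaced by $\bar\mu'$. The number $\delta_0=\max_N|\operatorname{Re}\delta(N)|$ is less than $\frac12$.

**Assumption 2.1.** $\delta_0<a$.

This is assumed from now on. It is automatic if $a\ge\frac12$, or if $p$ is real or even. It also holds for *stable generators*, by which we mean that $a<1$, $p(-\xi)=\overline{p(\xi)}$, and the convolution kernel of $P$ is strictly negative outside $0$. For these, $\delta_0<\min\{a,1-a\}$ by [DRSV22, Th. 1.2]. An example is $(-\Delta)^{1/2}+b\cdot\nabla$.

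Let $\Omega$ be a bounded Lipschitz domain with interior unit normal $\nu$. We denote by $\dot H^s(\overline\Omega)$ the elements of $H^s(\mathbb R^n)$ supported in $\overline\Omega$, and by $\overline H^s(\Omega)$ the restrictions to $\Omega$. For $f,g\in C^1(\overline\Omega)$, the Lax–Milgram lemma gives unique solutions of
$$
Pu=f\ \text{ and }\ P^*v=g\ \text{ in }\Omega,\qquad u,v\in\dot H^a(\overline\Omega). \tag{2.2}
$$
For a function $F$ on $\Omega$ and $Z\in\partial\Omega$, let $\gamma_0F(Z)$ be the limit of $F(x)$ as $x\to Z$ within every region $|x-Z|\le Kd(x)$. Let $\mathcal NF(Z)$ be the supremum of $|F|$ over one such region, with $K$ large.

**Theorem 2.2.** *Let $u,v$ solve (2.2). Then $\gamma_0(u\bar v/d^{2a})$ exists and is finite a.e. on $\partial\Omega$. If $p$ is even, the same holds for $\gamma_0(u/d^a)$.*

For a vector field $Y\in C_0^\infty(\mathbb R^n,\mathbb R^n)$, the operator $C_Y=[P,Y\cdot\nabla]-(\operatorname{div}Y)P$ has order $2a$. The pairing $\langle\cdot,\cdot\rangle$ is sesquilinear.

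**Theorem 2.3.** *Let $u,v$ solve (2.2).*

$1^\circ$ *If $p$ is real, there is an $\varepsilon_0>0$, depending on $p$ and $\Omega$, such that*
$$\|\mathcal N(u/d^a)\|_{L_{2+\varepsilon_0}(\partial\Omega)}\le C\|f\|_{C^1}.$$

$2^\circ$ *If $P$ is a stable generator, then $\mathcal N(u\bar v/d^{2a})\in L_1(\partial\Omega)$.*

$3^\circ$ *In both cases,*
$$
\int_\Omega(f\,Y\!\cdot\!\nabla\bar v+Y\!\cdot\!\nabla u\;\bar g)\,dx-\langle C_Yu,v\rangle=\int_{\partial\Omega}\kappa(\nu)\,\gamma_0(u\bar v/d^{2a})\,Y\!\cdot\!\nu\,dS. \tag{2.3}
$$

The first integral means $-\int(\operatorname{div}(fY)\bar v+u\operatorname{div}(\bar gY))\,dx$. The term $\langle C_Yu,v\rangle$ vanishes if $Y$ is constant near $\overline\Omega$. It equals $(2a-n)\int f\bar v\,dx$ if $Y=x$ there, and (2.3) is then the Pohozaev identity.

**Theorem 2.4.** *Let $p$ be real and even. For each $\varphi\in L_2(\partial\Omega)$ there is a unique $u\in L_1(\mathbb R^n)$, vanishing outside $\Omega$, such that*
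$$
Pu=0\text{ in }\Omega,\qquad\mathcal N(u/d^{a-1})\in L_2(\partial\Omega),\qquad\gamma_0(u/d^{a-1})=\varphi\ \text{ a.e.}
$$
*It satisfies $\|\mathcal N(u/d^{a-1})\|_{L_2}\le C\|\varphi\|_{L_2}$. For $v$ as in (2.2) one has the halfways Green's formula*
$$
\int_\Omega u\,\overline{Pv}\,dx=\Gamma(a)\Gamma(a+1)\int_{\partial\Omega}p(\nu)\,\varphi\,\gamma_0(\bar v/d^a)\,dS. \tag{2.4}
$$

Some hypothesis beyond strong ellipticity is needed in Theorem 2.3, as an elementary corner computation shows.

**Example 2.5.** Let $p(\xi)=|\xi|^2-i(A-A^{-1})\xi_1\xi_2$ with $A>1$, and let $\Omega$ be the square $]0,1[^2$. With $\lambda=2\pi i/(\pi i+2\log A)$, the function $(x_1+iAx_2)^\lambda-(x_1-ix_2/A)^\lambda$ is annihilated by $P$ and vanishes on both axes. Multiplied by a cutoff function near $0$, it gives a solution $u$ of (2.2) with smooth $f$, and we can take $v=\bar u$. Near $0$ on the first axis, $\gamma_0(u\bar v/d^2)=cx_1^{2\lambda-2}$ with $c\ne0$. This is not integrable for large $A$, since $\operatorname{Re}\lambda\to0$.

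The method is as follows. The left-hand side of (2.3) defines a distribution $T$ supported on $\partial\Omega$. At each scale we compare $u$ and $v$ with powers of a regularized distance, with an error that is *linear* in a flatness number $\alpha$. Since $\alpha^2$ satisfies a Carleson condition, the averages of $T$ converge a.e., and this gives Theorem 2.2.

The main difficulty is to exclude that $T$ concentrates on a null set, when no Harnack inequality is available. For real $p$ we regard the components of $T$ as Hermitian forms on the space of all solutions. An approximate eigenvector of these forms is almost invariant under a translation. This shows that $T$ sees a flat boundary at most scales. A rigidity lemma then turns the statement into a uniform estimate.

Several ingredients are adapted from earlier work:

- The flattening map is the one of Nečas and Dahlberg–Kenig–Stein.
- A Carleson estimate for the distance of a solution from the flat profile was proved for second-order equations by David, Li and Mayboroda [DLM22].
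- The passage to logarithms of averages follows Fefferman, Kenig and Pipher [FKP91]; it was combined with [DLM22] in [BTZ23].
- The compactness and Liouville argument is in the style of [RS16], and the use of inward translations is Savaré's [S98].
- Commutator terms as in (2.3) appear on smoother domains in [G16] and [DFW24].

## 3. Approximate solutions on graph domains

### 3.1 Preliminaries

$P$ is convolution with a distribution $k$ that is smooth and homogeneous of degree $-n-2a$ outside $0$. Cutting $k$ off, we write $P$ as a properly supported elliptic operator plus a convolution with a smooth function whose derivatives are $O(\langle x\rangle^{-n-2a})$. So $P$ acts on functions $y$ with finite *tail* $\int|y|\langle x\rangle^{-n-2a}dx$. Commutators with cutoff functions have order $2a-1$, and the usual interior estimates hold with the tail on the right-hand side.

Write $|y|_a=\||\xi|^a\hat y\|_{L_2}$. On bounded Lipschitz domains and on Lipschitz graph domains, $C_0^\infty(\Omega)$ is dense in $\dot H^a(\overline\Omega)$, and Hardy's inequality holds:
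$$
\|y/d^a\|_{L_2(\Omega)}\le C|y|_a\quad\text{for }y\in\dot H^a(\overline\Omega). \tag{3.1}
$$
Indeed, on a graph domain $\pm y(x)$ equals a difference of $y$ of order greater than $a$, for all steps in a ball of radius $d(x)$ centered at $-Cd(x)\mathbf e_n$. Bounded domains follow by localization. The constant is invariant under dilations of $\Omega$.

We denote the Hardy–Littlewood maximal operator by $\mathcal M$, and balls in $\mathbb R^n$ and $\mathbb R^{n-1}$ by $B$ and $B'$.

### 3.2 A measure of flatness

Until the end of Section 6, $\Omega=\{x_n>\zeta(x')\}$ with $|\nabla\zeta|\le L$ and $\zeta(0)=0$, unless otherwise stated. Constants depend on $\zeta$ only through $L$.

Fix an even $\phi\in C_0^\infty(\mathbb R^{n-1})$ with $\phi\ge0$, $\phi(0)>0$, $\int\phi=1$, and support in $|x'|<1/(2L+2)$. Put $\phi_t=t^{1-n}\phi(\cdot/t)$ and $h(x',t)=\phi_t*\zeta(x')$. Then $|\partial_nh|\le\frac12$, so $x\mapsto(x',x_n+h(x))$ is a bi-Lipschitz map of $\mathbb R^n_+$ onto $\Omega$. Let $\rho$ be the last component of its inverse. Then $\rho\simeq d$ and $|\nabla^j\rho|\le C_j\rho^{1-j}$. Powers of $\rho$ are extended by zero outside $\Omega$.

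Fix an integer $J_0>2a+3$ and a number $0<\varepsilon<\min\{1-2\delta_0,a-\delta_0\}$. For $x\in\mathbb R^n_+$ and $q=(z,r)\in\mathbb R^n_+$ define
$$
\beta(x)=\sup_{|y-x|\le x_n/2}\Big(|\partial_nh(y)|+\sum_{j=2}^{J_0}y_n^{j-1}|\nabla^jh(y)|\Big),
$$
$$
\alpha(q)^2=\int_{\mathbb R^n_+}\beta(x)^2\,\frac{(rx_n)^\varepsilon}{(r+x_n+|x'-z|)^{n-1+2\varepsilon}}\,\frac{dx}{x_n},\qquad N_q=(-\nabla'h(q),1).
$$
These quantities are unchanged when $\Omega$ and the points are translated and dilated together. Let $T_R=B'(0,R)\times\,]0,R[$.

**Lemma 3.1.** $1^\circ$ *$\alpha\le C$. If $q'=(z',r')$ with $|z'-z|\le Kr$ and $K^{-1}\le r'/r\le K$, then $\alpha(q')+|N_{q'}-N_q|\le C_K\alpha(q)$.*

$2^\circ$ *$\int_{B'(z,r)}\int_0^r\alpha(x',t)^2\,\frac{dt}{t}dx'\le Cr^{n-1}$. Hence $\alpha(z,r)\to0$ as $r\to0$, for a.e. $z$.*

$3^\circ$ *$\alpha(q)$ is continuous under locally uniform convergence of $\zeta$, and vanishes exactly when $\zeta$ is affine.*

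$4^\circ$ *Let $q=(0,1)$, $\ell(x')=h(q)+\nabla'h(q)\cdot x'$, $H=h-\ell$, and $\omega=\beta+|\nabla H|+|H|/\langle x\rangle$. Then for $R\ge1$,*
$$
\int_{T_R}\omega^2x_n^{\varepsilon-1}dx\le CR^{n-1+2\varepsilon}\alpha(q)^2,\qquad\int_{T_R}\omega\,dx\le CR^{n+\varepsilon/2}\alpha(q). \tag{3.2}
$$

*Proof.* The expression under the supremum defining $\beta$, taken at $y$, is at most $\beta(x)$ whenever $|x-y|\le y_n/4$. It is therefore at most $C\alpha(y)$. Together with the form of the kernel, this gives $1^\circ$.

The functions $\partial_nh$ and $t^{j-1}\nabla^jh$, $j\ge2$, have the form $\psi_t*\nabla\zeta$, with $\psi\in C_0^\infty$ of integral zero. Plancherel's theorem and Sobolev's inequality give $2^\circ$ with $\beta$ in place of $\alpha$. In the integral defining $\alpha(x',t)^2$, the points within distance $4r$ of $(z,0)$ are then handled by Fubini's theorem, since the kernel is symmetric with bounded integral. The remaining points contribute $O((t/r)^\varepsilon)$. This proves $2^\circ$. Statement $3^\circ$ follows by dominated convergence.

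For $4^\circ$, note that $|H|+|\nabla H|\le C\alpha(q)$ on the top face of $T_1$. Apply the inequality
$$\int_0^1|F(t)-F(1)|^2t^{\varepsilon-1}dt\le C\int_0^1|tF'(t)|^2t^{\varepsilon-1}dt$$
first to $\nabla H$ and then to $H$. This gives the first estimate for $R=1$. For general $R$, rescale and sum over dyadic radii. Here one uses $\alpha(0,R)\le R^{\varepsilon/2}\alpha(q)$ and the bound $|\nabla H(0,R)|+|H(0,R)|/R\le CR^{\varepsilon/2}\alpha(q)$, obtained by integrating along the vertical axis. The second estimate follows by the Cauchy–Schwarz inequality. $\square$

### 3.3 Powers of the regularized distance

Fix $\sigma$ with $\delta_0<\sigma<\min\{a,1-\delta_0\}$. For $q=(z,r)$, $Z=(z,\zeta(z))$ and $u\in H^a_{\rm loc}(\mathbb R^n)$, put
$$
S_qu(x)=r^{-a}u(Z+rx),\qquad\|u\|_q=\sup_{R\ge1}R^{-\sigma}\|S_{(z,Rr)}u\|_{\overline H^a(B_1)}.
$$
Since $\sigma<a$, the norm $\|u\|_q$ controls the tail of $S_qu$. The norms at points $q,q'$ as in Lemma 3.1 $1^\circ$ are equivalent.

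With $\mu,\mu'$ evaluated at $N_q$, the approximate solutions for $P$ and $P^*$ are
$$
w_q=r^a(\rho/r)^{\mu},\qquad w_q^*=r^a(\rho/r)^{\bar\mu'},\qquad\text{so that }\ w_q\overline{w_q^*}=\rho^{2a}.
$$
In a smooth dyadic decomposition, the part of $\rho^\mu$ where $\rho\simeq2^{-j}$ has local $H^a$-norm $O(2^{-j(\operatorname{Re}\delta+1/2)})$. A $\mu$-derivative adds a factor $O(j)$. Since $\delta_0<\min\{\frac12,\sigma\}$, we obtain
$$
c\le\|S_qw_q\|_{\overline H^a(B_1)}\le\|w_q\|_q\le C,\qquad\|w_q-(r'/r)^{\delta(N_{q'})}w_{q'}\|_{q'}\le C_K\alpha(q). \tag{3.3}
$$

For $e\in\mathbb R^n$ and $\psi\in C_0^\infty(\mathbb R^n)$, define
$$C^e_\psi y=P(\psi\partial_ey)-\partial_e(\psi Py)=[P,\psi]\partial_ey-(\partial_e\psi)Py.$$
This operator has order $2a$. Its kernel off the diagonal is
$$
(\psi(y)-\psi(x))\,\partial_ek(x-y)-(\partial_e\psi(x)+\partial_e\psi(y))\,k(x-y). \tag{3.4}
$$
The kernel vanishes unless $x$ or $y$ lies in $\operatorname{supp}\psi$. Hence
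$$
|\langle C_\psi^eu,v\rangle|\le C\|u\|_{(0,1)}\|v\|_{(0,1)}. \tag{3.5}
$$
Here and below, constants are uniform for $e$ and $\psi$ in bounded subsets of $\mathbb R^n$ and $C_0^\infty$.

**Proposition 3.2.** *Let $q=(0,1)$, and let $\ell$ be as in Lemma 3.1. Then*
$$
\|d^aPw_q\|_{L_2(\Omega\cap B_R)}\le C_R\,\alpha(q), \tag{3.6}
$$
$$
\Big|\langle C^e_\psi w_q,w_q^*\rangle+\kappa(N_q)\,(N_q\cdot e)\int\psi(x',\ell(x'))\,dx'\Big|\le C\alpha(q). \tag{3.7}
$$

*Proof.* Write $\alpha=\alpha(q)$, $N=N_q$ and $\lambda=\operatorname{Re}\mu\in\,]0,2a[$. The maps
$$\Phi_s(x)=(x',x_n+\ell(x')+sH(x)),\qquad0\le s\le1,$$
are uniformly bi-Lipschitz on $\mathbb R^n_+$. Let $w^s=x_n^\mu\circ\Phi_s^{-1}$ and $w^{s*}=x_n^{\bar\mu'}\circ\Phi_s^{-1}$, extended by zero. Thus $w^1=w_q$ and $w^0=(x_n-\ell(x'))_+^\mu$.

*The flat case.* The distribution $Pw^0$ depends only on $t=x_n-\ell(x')$ and is homogeneous of degree $-\mu'$. By (2.1), its Fourier transform in $t$ is a multiple of $(-i\tau+0)^{\mu'-1}$. So $Pw^0=0$ for $t>0$, and likewise $P^*w^{0*}=0$ there. In particular, $C^e_\psi w^0=P(\mu(N\cdot e)\psi\,t_+^{\mu-1})$ for $t>0$.

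We use the halfways Green's formula [G22, Th. 7.3]. It states that for compactly supported $y\in x_n^{\mu-1}C^\infty(\overline{\mathbb R}{}^n_+)$ and $y'\in x_n^{\bar\mu'}C^\infty(\overline{\mathbb R}{}^n_+)$, extended by zero,
$$
\int_{\mathbb R^n_+}(Py\,\bar y'-y\,\overline{P^*y'})\,dx=-\Gamma(\mu)\Gamma(\mu'+1)s_0\int\gamma_0(y/x_n^{\mu-1})\,\gamma_0(\bar y'/x_n^{\mu'})\,dx',
$$
provided $0<\operatorname{Re}\mu<a+\frac12$ and $\operatorname{Re}\mu'>0$. Apply it after a rotation, with $y'$ equal to $w^{0*}$ times cutoff functions tending to $1$. This gives
$$\langle C_\psi^ew^0,w^{0*}\rangle=-\kappa(N)(N\cdot e)\int\psi(x',\ell(x'))\,dx'.$$

*The deformation.* Let $A$ be $P$ or $C_\psi^e$, and put $D(x)=(Aw^1)(\Phi_1x)-(Aw^0)(\Phi_0x)$. Fix $x\in T_R$. Split $y_n^\mu$ by a cutoff function $\chi$ supported in $|y-x|<x_n/2$ and equal to $1$ for $|y-x|\le x_n/4$.

For the near part, put $F_s(Y)=(\chi y_n^\mu)\circ\Phi_s^{-1}(\Phi_sx+x_nY)$. These functions are supported in a fixed ball, and in $C^{J_0-1}$ we have $F_s=O(x_n^\lambda)$ and $\partial_sF_s=O(x_n^\lambda\omega(x))$. The near part of $(Aw^s)(\Phi_sx)$ is $x_n^{-2a}(PF_s)(0)$, respectively $x_n^{-2a}(C^e_{\psi_s}F_s)(0)$, where
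$$\psi_s(Y)=(\psi(\Phi_sx+x_nY)-\psi(\Phi_sx))/x_n.$$
Here $\psi_s=O(1)$ and $\partial_s\psi_s=O(|H(x)|)$, locally with all derivatives. So the near part of $D(x)$ is $O(x_n^{\lambda-2a}\omega(x))$.

The far part is the integral of $(1-\chi)y_n^\mu$ against the kernel of $A$ at $(\Phi_sx,\Phi_sy)$, multiplied by the Jacobian $1+s\partial_nh(y)$. By (3.4), the $s$-derivative of this product is bounded by
$$
C|x-y|^{-n-2a}\Big(\frac{|H(x)-H(y)|}{|x-y|}+\omega(x)+\omega(y)\Big). \tag{3.8}
$$
In the far part $y_n\le5|x-y|$, and the difference quotient is at most $\int_0^1\omega(x+s(y-x))\,ds$. By (3.2), the mean of the bracket over $|y-x|\le\varrho$ is therefore at most $C_R(\mathcal M(\omega1_{T_{2R}})(x)+(1+\varrho)^{\varepsilon/2}\alpha)$. Summing over dyadic $\varrho\ge x_n/4$ and using $2a-\lambda>\varepsilon$, we get
$$
|D(x)|\le C_R\,x_n^{\lambda-2a}\big(\mathcal M(\omega1_{T_{2R}})(x)+\alpha\big)\quad\text{on }T_R.
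$$
Now $2(\lambda-a)>\varepsilon-1$, and $\mathcal M$ is bounded on $L_2$ with the Muckenhoupt weight $|x_n|^{\varepsilon-1}$. So (3.2) gives $\|x_n^aD\|_{L_2(T_R)}\le C_R\alpha$. For $A=P$ this is (3.6).

Let $A=C_\psi^e$. The same splitting gives $(Aw^s)\circ\Phi_s=O(x_n^{\lambda-2a})$ locally. By density and (3.1),
$$
\langle Aw^s,w^{s*}\rangle=\int_{\mathbb R^n_+}(Aw^s)(\Phi_sx)\,x_n^{\mu'}(1+s\partial_nh)\,dx.
$$
Choose $R$ with $\Phi_s^{-1}(\operatorname{supp}\psi)\subset T_{R/2}$. By the Cauchy–Schwarz inequality, the integrals over $T_R$ for $s=0$ and $s=1$ differ by $O(\alpha)$. For $x\notin T_R$ only $y\in T_{R/2}$ contributes, and (3.8) gives $|D(x)|\le C|x|^{-n-2a}(\omega(x)+\alpha)$. By (3.2), the remaining integrals also differ by $O(\alpha)$. This proves (3.7). $\square$

## 4. Comparison of solutions with approximate solutions

### 4.1 Entire solutions

We call $u$ an *entire solution* if $\operatorname{supp}u\subset\overline\Omega$, $\|u\|_{(0,1)}<\infty$ and $Pu=0$ in $\Omega$.

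**Lemma 4.1.** *Let $\zeta_k\to\zeta$ locally uniformly, with domains $\Omega_k$ and distances $d_k$. Let $u_k$ be supported in $\overline\Omega_k$, with $\|u_k\|_{(0,1)}\le1$ and $\|d_k^aPu_k\|_{L_2(\Omega_k\cap B_R)}\to0$ for each $R$. Then a subsequence converges strongly in $H^a_{\rm loc}$ to an entire solution on $\Omega$.*

*Proof.* A subsequence converges weakly. The tails outside large balls are uniformly small, so the limit $u$ is an entire solution. For a real cutoff function $\chi$,
$$
\langle P\chi u_k,\chi u_k\rangle=\langle[P,\chi]u_k,\chi u_k\rangle+\langle Pu_k,\chi^2u_k\rangle. \tag{4.1}
$$
The last term tends to $0$ by (3.1). By Rellich's theorem, the preceding term tends to $\langle[P,\chi]u,\chi u\rangle=\langle P\chi u,\chi u\rangle$. On functions with support in a fixed compact set, $(\operatorname{Re}\langle Py,y\rangle)^{1/2}$ is a Hilbert norm equivalent to the $H^a$-norm. So the convergence is strong. $\square$

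**Lemma 4.2.** *On a halfspace $\{N\cdot x>0\}$, the entire solutions are the multiples of $(N\cdot x)_+^{\mu(N)}$.*

*Proof.* Rotate so that $N=\mathbf e_n$. In $\mathbb R^n_+$ we have $P(\chi u)=[P,\chi]u$, and the right-hand side lies in $H^{1-a}(\mathbb R^n)$. Tangential difference quotients and coercivity give $\|\partial_j(\chi u)\|_{H^a}\le C\|u\|_{(0,1)}$ for $j<n$.

By scaling and iteration, a tangential derivative of order $l$ is an entire solution whose norm at $(0,R)$ is $O(R^{\sigma-l})$. It therefore vanishes for large $l$, so $u$ is a polynomial in $x'$, say of degree $l$. A leading coefficient $y(x_n)$ is an entire solution with norm $O(R^{\sigma-l})$.

We have $\langle y,\bar p(0,D_n)\eta\rangle=0$ for $\eta\in C_0^\infty(\mathbb R_+)$. By approximation, this also holds for smooth $\eta$ supported in $\mathbb R_+$ that decay, with their derivatives, like a high negative power.

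Let $D_+^s$ be convolution with $t_+^{-s-1}/\Gamma(-s)$, which has symbol $(i\tau+0)^s$. Take $\eta=D_+^{K-\bar\mu'}\eta_0$, with $\eta_0\in C_0^\infty(\mathbb R_+)$ and $K$ a large integer. Then (2.1) shows that $D_+^{\mu+K}y$ is supported at $0$. Hence $y$ is a finite linear combination of powers $t_+^{\mu+j}$, $j\in\mathbb Z$.

Hardy's inequality excludes $j<0$. The growth bound and $\sigma<1-\delta_0$ force $j=l=0$. $\square$

### 4.2 From one scale to the next

Let $Q_0=[-\frac12,\frac12[^{\,n-1}$, and fix $R_0$ such that the graph over $10Q_0$ lies in $B_{R_0/2}$. A *local solution* is a function $u$ supported in $\overline\Omega$, with $\|u\|_{(0,1)}<\infty$, such that $Pu=f$ in $\Omega\cap B_{R_0}$ for some $f\in C^1$. It is *normalized* if $\|u\|_{(0,1)}\le1$ and $\|f\|_{C^1(B_{R_0})}\le1$.

A solution of (2.2) becomes a local solution after a rigid motion, a dilation, and multiplication by a cutoff function equal to $1$ on $B_{2R_0}$.

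For $q=(z,r)$ with $z\in5Q_0$, define the size, the excess and the relative excess of $u$ by
$$
U(q)=\|u\|_q+r^\sigma,\qquad X(q)=\min_{c\in\mathbb C}\|u-cw_q\|_q+r^\sigma,\qquad E(q)=X(q)/U(q)\le1.
$$
Let $c_u(q)$ be a minimizer. By (3.3),
$$
c\,(U-X)\le|c_u|\le CU. \tag{4.2}
$$
If $u$ is normalized and $r\le\frac12$, then $S_qu/U(q)$ is a normalized solution on the rescaled domain, with right-hand side $O(r^{a-\sigma})$. This will be referred to as *scaling*.

**Proposition 4.3.** *There is a $C_0\ge1$, and for each $\theta\in\,]0,1[$ there are $C_\theta,r_\theta>0$, with the following property. If $u$ is normalized, $r\le r_\theta$, and $q'=(z',\theta r)$ with $|z'-z|\le nr$, then, with the right-hand sides evaluated at $q$,*
$$
X(q')\le C_0\theta^\sigma X+C_\theta\alpha U, \tag{4.3}
$$
$$
\theta^{\delta_0}(C_0^{-1}U-C_0X)-C_\theta\alpha U\le U(q')\le C_0\theta^{-\delta_0}U+C_\theta\alpha U. \tag{4.4}
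$$

*Proof.* Put $y=u-c_uw_q$. We claim that there is a $c_1$ with $|c_1|\le CX$ and
$$
\|y-c_1w_q\|_{q'}\le C\theta^\sigma X+C_\theta\alpha U, \tag{4.5}
$$
where $C$ is independent of $\theta$. Let $\eta>0$ be small, depending on $\theta$. If $\alpha U\ge\eta X$, take $c_1=0$.

Otherwise $\alpha<\eta$. By (3.6), the function $\tilde y=S_qy/X$ satisfies $\|d^aP\tilde y\|_{L_2}\le C_R(\eta+r^{a-\sigma})$ on the part of the rescaled domain in $B_R$, for $R\le1/r$. Consider any sequence of such situations with $\eta,r\to0$. After passing to a subsequence, the domains converge to a halfspace, by Lemma 3.1 $3^\circ$. By Lemmas 4.1 and 4.2, $S_qw_q$ converges in $H^a_{\rm loc}$ to the flat profile, and $\tilde y$ converges to a bounded multiple of it.

Hence, for $\eta$ and $r_\theta$ small, we can choose $|c_1|\le CX$ so that $S_q(y-c_1w_q)/X$ is as small as we please in $\overline H^a$ of a fixed large ball. This controls the radii $R\le1/\theta$ in the definition of $\|\cdot\|_{q'}$. The radii $R\ge1/\theta$ contribute at most $C\theta^\sigma\|y-c_1w_q\|_q\le C\theta^\sigma X$. So (4.5) holds.

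By (3.3), the right-hand side of (4.5) also bounds $\|u-(c_u+c_1)\theta^{\delta(N_{q'})}w_{q'}\|_{q'}$. With (4.2), this gives (4.3) and (4.4). $\square$

Take the same constants for $P$ and $P^*$, and put $c_0=1/(4C_0^2)$. Fix $\theta$ with $1/\theta\in\mathbb N$, and then $\alpha_0>0$, such that
$$
32C_0^4\theta^{\sigma-\delta_0}\le1,\qquad8C_0\theta^{1-\sigma}\le1,\qquad4C_0C_\theta\alpha_0\le\theta^\sigma. \tag{4.6}
$$

Let $\mathcal D_j$ be the partition of $Q_0$ into cubes $Q$ of side $r_Q=\theta^j$. We identify $Q$ with the point $q=(\text{center of }Q,\,r_Q)$, and write $U(Q)$, $\alpha(Q)$, $S_Q$ and so on. A cube is *small* if $r_Q$ is below a suitable fixed constant. The values of $U$ at a cube and at its children are comparable. By Lemma 3.1,
$$
\sum_{Q\subset R}\alpha(Q)^2|Q|\le C|R|\quad\text{for every cube }R. \tag{4.7}
$$
Inserting (4.6) in Proposition 4.3 gives:

**Corollary 4.4.** *Let $u$ be normalized, and let $Q'$ be a child of a small cube $Q$ with $\alpha(Q)\le\alpha_0$.*

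$1^\circ$ *$U(Q')\le2C_0\theta^{-\delta_0}U(Q)$.*

$2^\circ$ *If $E(Q)\le c_0$, then $E(Q')\le c_0$ and $E(Q')\le\frac12E(Q)+C\alpha(Q)$.*

$3^\circ$ *If $E(Q')>c_0$, then $U(Q')\le\theta^{\delta_0}U(Q)/(4C_0)$.*

## 5. The boundary distribution

### 5.1 Averages of the boundary distribution

Let $u$ and $v$ be local solutions for $P$ and $P^*$, with right-hand sides $f$ and $g$. For $\psi\in C_0^\infty(B_{R_0})$ define
$$
T_e(\psi)=T_e[u,v](\psi)=-\int\partial_e(\psi f)\,\bar v\,dx-\int u\,\partial_e(\psi\bar g)\,dx-\langle C_\psi^eu,v\rangle, \tag{5.1}
$$
and write $T_j=T_{\mathbf e_j}$. The left-hand side of (2.3) is $\sum_jT_j(Y_j)$.

If $\psi$ is supported in $\Omega$, interior regularity permits integration by parts, and $T_e(\psi)=0$. If $u$ vanishes near $\operatorname{supp}\psi$, then $C_\psi^eu=-\partial_e(\psi Pu)$, and again $T_e(\psi)=0$; the same holds for $v$. So $T_e$ is supported in $\partial\Omega$, and it is not affected by cutting off $u$ or $v$ away from $\operatorname{supp}\psi$.

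Let $u,v$ be normalized. Denote their sizes by $U$ and $V$, and put $\mathcal E=E_u+E_v+\alpha$. Rescale (5.1), and insert $u=c_uw_q+(u-c_uw_q)$ and the analogous decomposition of $v$. For small $r$, (3.5) and (3.7) give the basic formula
$$
r^{1-n}T_e\Big(\psi\Big(\frac{\cdot-Z}r\Big)\Big)=\kappa(N_q)(N_q\cdot e)\,c_u\bar c_v\int\psi(x',\ell_q(x'))\,dx'+O(\mathcal EUV). \tag{5.2}
$$
All quantities are evaluated at $q$, and $\ell_q$ is the affine function $\ell$ of the rescaled domain.

We identify $T_e$ with its projection to $\mathbb R^{n-1}$ when testing it on functions of $x'$. Put
$$m_e(x,t)=(T_e*\phi_t)(x),\qquad m=m_{\mathbf e_n},\qquad W_Q=3Q\times[\theta r_Q/2,\,2r_Q].$$
We may multiply $\phi_t(x-\cdot)$ by a vertical cutoff function equal to $1$ near both the graph and the plane. Then (5.2) gives
$$
m_e=\kappa(N_Q)(N_Q\cdot e)\,c_u\bar c_v+O(\mathcal EUV)\quad\text{on }W_Q. \tag{5.3}
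$$
In view of (4.2), there is an $\varepsilon_*\in\,]0,\min\{c_0,\alpha_0\}]$ such that
$$
\mathcal E(Q)\le\varepsilon_*\implies|m|\simeq UV(Q)\ \text{ on }W_Q. \tag{5.4}
$$

A *tree* with top $R$ is a family of subcubes of $R$ that contains, with each cube, all its ancestors in $R$.

**Lemma 5.1.** *Let $\mathcal T$ be a tree with small top $R$. Assume that $|m|\ge c\,UV(Q)$ on $W_Q$ for $Q\in\mathcal T$, and that $\sum_{Q\in\mathcal T}\mathcal E(Q)^2|Q|\le C|R|$. Then*
$$
\int_R\ \sup_{x\in Q\in\mathcal T}\Big|\log\frac{UV(Q)}{UV(R)}\Big|\,dx\le C'|R|. \tag{5.5}
$$
*Moreover, $m(x,\theta^j)$ has a finite nonzero limit for a.e. $x$ that lies in infinitely many cubes of $\mathcal T$.*

*The hypotheses hold if $\mathcal E\le\varepsilon_*$ on $\mathcal T$.*

*Proof.* The last statement follows from (5.4), Corollary 4.4 $2^\circ$ and (4.7).

We have $\partial_tm=\operatorname{div}_x\tilde m$, where $\tilde m=T_n*\tilde\phi_t$ and $\tilde\phi=-x\phi$ has integral zero. By (5.2), the functions $t^j\nabla_x^j\tilde m$ ($j\ge0$) and $t^j\nabla_x^jm$ ($j\ge1$) are $O(\mathcal EUV(Q))$ on $W_Q$.

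Take $\chi(x,t)$ equal to $1$ near $\bigcup_{\mathcal T}Q\times[\theta r_Q,r_Q]$, supported in $\bigcup_{\mathcal T}W_Q$, with $t^j\nabla^j\chi$ bounded. Where $\chi=1$,
$$
\partial_tm/m=\operatorname{div}_xA+B,\qquad A=\chi\tilde m/m,\qquad B=\chi\,\tilde m\cdot\nabla_xm/m^2.
$$
The hypotheses give
$$
\iint|B|\,dx\,dt+\sum_{j\le2}\iint|t^j\nabla_x^jA|^2\,dx\,\frac{dt}t\le C|R|.
$$
Let $I_s=\int_s^\infty\operatorname{div}_xA\,dt$ and $\mathcal A(\xi,t)=(1+t^2|\xi|^2)|\hat A(\xi,t)|$. By the Cauchy–Schwarz inequality in $t$, $I_0$ exists in $L_2$, with $\|I_0\|_{L_2}^2\le C|R|$. Moreover,
$$
|\hat I_s(\xi)-\hat\phi(s\xi)\hat I_0(\xi)|\le C\int_0^\infty\min\{s/t,\,t/s\}\,\mathcal A(\xi,t)\,\frac{dt}t .
$$
Hence $\sum_j\|I_{\theta^j}-\phi_{\theta^j}*I_0\|^2_{L_2}\le C|R|$. So $I_{\theta^j}$ converges a.e., and $\|\sup_j|I_{\theta^j}|\|_{L_2}^2\le C|R|$. Both assertions now follow by integrating $\partial_tm/m$ along vertical segments. $\square$

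### 5.2 Existence of boundary values

For $z\in Q_0$, let $Q_j(z)$ be the cube of $\mathcal D_j$ that contains $z$.

**Proposition 5.2.** $1^\circ$ *For a.e. $z\in Q_0$, $\gamma_0(u\bar v/d^{2a})$ exists and is finite at $Z=(z,\zeta(z))$. It is nonzero for a.e. $z$ with $\mathcal E(Q_j(z))\to0$.*

$2^\circ$ *If $\sup_jUV(Q_j(z))\in L_1(Q_0)$, then for $\psi$ supported over the interior of $Q_0$,*
$$
T_e(\psi)=\int_{\partial\Omega}\psi\,\kappa(\nu)\,\gamma_0(u\bar v/d^{2a})\,\nu\cdot e\,dS. \tag{5.6}
$$

*Proof.* For a.e. $z$, $\zeta$ is differentiable at $z$ and $\alpha(Q_j)\to0$. Then $N_{Q_j}\to N=(-\nabla\zeta(z),1)$, and $\rho/d\to|N|$ nontangentially. There are two cases.

Suppose that for every large $j$, one of $E_u(Q_j)$, $E_v(Q_j)$ exceeds $c_0$. By Corollary 4.4 $1^\circ$ and $3^\circ$, $UV(Q_j)$ is then at least halved at each step, and tends to $0$.

Otherwise, $\mathcal E(Q_j)\to0$ by Corollary 4.4 $2^\circ$. Then, for some $R$, all $Q_j\subset R$ belong to the largest tree with top $R$ on which $\mathcal E\le\varepsilon_*$. There are countably many such trees. So for a.e. such $z$, Lemma 5.1 shows that $m(z,\theta^j)$ has a finite nonzero limit. By (5.4), $UV(Q_j)$ is then bounded.

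In both cases $\mathcal EUV(Q_j)\to0$. By (5.3), $c_u\bar c_v(Q_j)$ converges to a number $c(z)$, which is nonzero in the second case.

Consider now the points $x$ with $|x-Z|\le\theta^j$ and $d(x)\ge\theta^j/K$. By interior estimates, $S_{Q_j}u/U$ and $S_{Q_j}v/V$ are bounded in $C^1$ near the corresponding rescaled points. In the first case this gives $u\bar v/\rho^{2a}\to0$. In the second case, $S_{Q_j}(u-c_uw_{Q_j})/U$ tends to $0$ there in $L_2$, hence uniformly, and likewise for $v$. So $u\bar v/\rho^{2a}\to c(z)$. Thus $\gamma_0(u\bar v/d^{2a})=|N|^{2a}c(z)$, which proves $1^\circ$.

For $2^\circ$, write $T_e(\psi)=\int T_e(\psi\,\phi_{\theta^j}(z-\cdot))\,dz$. By (5.2), the integrand is $O(UV(Q_j(z)))$ and tends a.e. to $\psi(Z)\kappa(N)(N\cdot e)c(z)$. Since $\kappa(N)=|N|^{2a}\kappa(\nu)$ and $N\,dz=\nu\,dS$, dominated convergence gives (5.6). $\square$

*Proof of Theorem 2.2.* The first statement follows from Proposition 5.2 $1^\circ$ by localization. If $p$ is even, then $P^*\bar u=\bar f$, so $u^2/d^{2a}$ converges nontangentially a.e. Since $u/d^a$ is continuous and truncated cones are connected, $u/d^a$ converges too. $\square$

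By interior estimates and a partition of unity, Theorem 2.3 is now reduced to bounds for $\sup_jU(Q_j(z))$ and $\sup_jUV(Q_j(z))$.

## 6. Real symbols

In this section $p$ is real. Then $\delta_0=0$, $P^*=P$, $w_q^*=w_q$ and $\kappa>0$. For real $\psi$, $T_e[u,v](\psi)$ is a Hermitian form on the space of local solutions.

### 6.1 Positivity and translation estimates

**Lemma 6.1.** *If $\Omega+se\subset\Omega$ for $s>0$, then $T_e[u,u]$ is a nonnegative measure.*

*Proof.* Let $\chi\in C_0^\infty(B_{R_0})$ be real. Put $y=\chi u$, $y_s=y(\cdot-se)$ and $F=\chi f+[P,\chi]u\in H^{1-a}$. Since $Py=F$ in $\Omega$ and $y_s\in\dot H^a(\overline\Omega)$,
$$
0\le\langle P(y-y_s),y-y_s\rangle=2\operatorname{Re}\langle Py,y-y_s\rangle=2\operatorname{Re}\langle F,y-y_s\rangle.
$$
Hence $\operatorname{Re}\langle F,\partial_ey\rangle\ge0$. On the other hand,
$$
2\operatorname{Re}\langle F,\partial_ey\rangle=T_e[u,u](\chi^2)+2\operatorname{Re}\langle f-Pu,\chi(\partial_e\chi)u\rangle.
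$$
For smooth $u$ unrelated to $f$, this identity follows from $\operatorname{Re}\langle Py,\partial_ey\rangle=0$, and it extends by continuity. For our solution the last term is zero. So $T_e[u,u]$ is nonnegative on squares, hence on all nonnegative test functions. $\square$

We regard $\lambda_u=T_n[u,u]$ as a measure on $5Q_0$. The lemma applies to $e=L\mathbf e_n\pm\mathbf e_j$, so $|T_j[u,u]|\le L\lambda_u$ for $j<n$. Thus all $T_e[u,v]$ are measures, and for Borel sets $S$,
$$
|T_e[u,v]|(S)\le C|e|\,\lambda_u(S)^{1/2}\lambda_v(S)^{1/2}. \tag{6.1}
$$
For normalized $u$, (5.1) and scaling give $\lambda_u(3Q)\le CU(Q)^2|Q|$.

For $g\in\mathcal S(\mathbb R^n)$, let $v=G_1g$ be the variational solution of $Pv=g$ in $\Omega\cap B_{R_0}$, lying in the $H^a$-closure of the test functions on that set. It is a local solution, and by (5.1),
$$
\|v\|_{H^a}\le C\|g\|_{H^{-a}},\qquad\lambda_v(4Q_0)\le C\|g\|_{H^{1-a}}\|g\|_{H^{-a}}. \tag{6.2}
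$$

**Lemma 6.2.** *Let $u$ be normalized, let $Q$ be any cube with $3Q\subset4Q_0$, and let $|e|\le L+2$. Put $A^2=\lambda_u(3Q)$, and let $A_e$ be a number such that*
$$|T_e[u,v]|(3Q)\le A_e\,\lambda_v(4Q_0)^{1/2}\quad\text{for all }v=G_1g.$$
*Let $\chi\in C_0^\infty(B_{R_0})$, $0\le\chi\le1$, be supported over $3Q$ and equal to $1$ near the graph over $\overline Q$. Then, with $\vartheta=\min\{\sigma,\frac14\}$, $t\le1$ and any $K\ge1$,*
$$
|\langle\partial_e(\chi u),g\rangle|\le CA_e\|g\|_{H^{1-a}}^{1/2}\|g\|_{H^{-a}}^{1/2}+C_Q\|g\|_{H^{-a}}, \tag{6.3}
$$
$$
\int_QU(z,t)^2dz\le CA^2+C_Qt^\vartheta, \tag{6.4}
$$
$$
\limsup_{t\to0}\int_Q\|u(\cdot+te)-u\|_{(z,t)}^2\,dz\le C(KA_e^2+A^2/K). \tag{6.5}
$$
*The constant $C$ does not depend on $Q$.*

*Proof.* With $v=G_1g$, definition (5.1) reads
$$\langle\chi\partial_eu,g\rangle=T_e[u,v](\chi)+\int\partial_e(\chi f)\bar v\,dx+\langle C^e_\chi u,v\rangle.$$
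So (6.3) follows from (6.2).

Let $y=\chi u$, and let $y_k$ be its part with frequencies $2^k\le\langle\xi\rangle<2^{k+1}$. By (6.1), the choice $A_e=CA$ is admissible for every direction. Hence (6.3) gives
$$
\|\partial_ey_k\|^2_{H^a}\le CA_e^22^k+C_Q,\qquad\|y_k\|_{H^a}^2\le CA^22^{-k}+C_Q4^{-k}.
$$
Using the first bound for $2^k\le K/t$ and the second otherwise, we find
$$
\|y(\cdot+te)-y\|_{H^a}^2\le Ct\,(KA_e^2+A^2/K)+C_{Q,K}\,t^{3/2}. \tag{6.6}
$$

If $y'\in H^a(\mathbb R^n)$ vanishes below the graph of $\zeta-Cs$, then
$$
\int_{\mathbb R^{n-1}}\|S_{(z,s)}y'\|^2_{\overline H^a(B_1)}\,dz\le Cs^{-1}|y'|_a^2. \tag{6.7}
$$
To see this, use the Sobolev–Slobodetskii norm on $B_1$ and Fubini's theorem, and estimate the $L_2$-part by (3.1) on the translated domain.

Apply (6.7) to $y'=y(\cdot+te)-y$ with $s=2^it$, and sum over $i\ge0$ with weights $4^{-i\sigma}$. With (6.6) this gives (6.5), since $(1-\chi)u$ has norm $O(t^\sigma)$ at $(z,t)$ for $z\in Q$.

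For (6.4), take instead $y'=y-y(\cdot-(L+1)s\mathbf e_n)$, which equals $y$ on $B(Z,s)$, and use (6.6) with $K=1$ for the scales $s\le1$. The scales $s>1$ contribute $O(t^{2\sigma})$. $\square$

By scaling, (6.4) for $Q_0$ gives, for every $Q\in\mathcal D_j$,
$$
\sum_{Q'\in\mathcal D_{j+i},\,Q'\subset Q}U(Q')^2|Q'|\le C\lambda_u(3Q)+C\theta^{i\vartheta}U(Q)^2|Q|\le CU(Q)^2|Q|. \tag{6.8}
$$

### 6.2 Flatness at most scales

**Proposition 6.3.** *For every local solution $u$, the Cesàro means of the sequence*
$$
\Sigma_j(u)=\sum_{Q\in\mathcal D_j}\big(X(Q)^2+\alpha(Q)^2U(Q)^2\big)|Q|
$$
*tend to zero.*

*Proof.* We may assume that $u$ is normalized.

*Step 1: Approximate eigenvectors.* Let $\mathcal V$ be the span over $\mathbb Q+i\mathbb Q$ of $u$ and of the $G_1g$, with $g$ in a countable dense subset of $\mathcal S$. Enumerate $\mathcal V$, and choose $c_k>0$ such that $\lambda=\sum c_k\lambda_{v_k}$ is finite on $4Q_0$. By (6.1), the measures $T_e[v,v']$ with $v,v'\in\mathcal V$ have densities $t_e[v,v']$ with respect to $\lambda$. At $\lambda$-a.e. point these densities are Hermitian forms on $\mathcal V$, with $t_n\ne0$ and $-Lt_n\le t_j\le Lt_n$ for $j<n$.

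Fix $j<n$ and $\eta\in\,]0,1[$. At such a point, let $-b$ be the infimum of $t_j[v,v]/t_n[v,v]$, and put $\tau=\mathbf e_j+b\,\mathbf e_n$. Then $0\le t_\tau\le2Lt_n$. Apply the Cauchy–Schwarz inequality for $t_\tau$ to an almost minimizing $v$, and replace $b$ by a nearby rational number. It follows that $\lambda$-a.e. point lies in one of countably many sets $S(v,\tau)$ on which
$$
t_n[v,v]>0,\qquad|t_\tau[v,v']|\le\eta\,t_n[v,v]^{1/2}\,t_n[v',v']^{1/2}\quad\text{for all }v'\in\mathcal V.
$$

Let $z\in S(v,\tau)$ be interior to $4Q_0$, a $\lambda$-density point of $S(v,\tau)$, and a Lebesgue point of $t_n[v,v]$, with value $c>0$. For sufficiently small cubes $Q$ centered at $z$, (6.1) then gives
$$
|T_\tau[v,v']|(3Q)\le2\eta\,\lambda_v(3Q)^{1/2}\lambda_{v'}(4Q_0)^{1/2},\qquad|\lambda_v-c\lambda|(3Q)\le\eta c\,\lambda(3Q). \tag{6.9}
$$
By (6.2), the first inequality extends to all $v'=G_1g$.

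*Step 2: $\lambda$ is asymptotically translation invariant.* Fix $|s|\le1$. Translating the test function in (5.1) by $st\tau$ amounts to translating $v$ and its right-hand side. So (3.5) gives
$$
|\lambda_v*\phi_t(x+st\mathbf e_j)-\lambda_v*\phi_t(x)|\le\big(C\|v(\cdot+st\tau)-v\|_{(x,t)}+C_vt^a\big)\|v\|_{(x,t)}.
$$
Integrate over $Q$, and use (6.4), (6.5) with $K=1/\eta$, and (6.9). We obtain
$$
\limsup_{t\to0}\int_Q|\lambda*\phi_t(x+st\mathbf e_j)-\lambda*\phi_t(x)|\,dx\le C\eta^{1/2}\lambda(3Q).
$$
Let $\lambda'$ be a weak limit of the integrands, regarded as measures. Then $\lambda'\le2\lambda$, and $\lambda'(\frac12Q)\le C\eta^{1/2}\lambda(3Q)$ for the cubes above.

For any Radon measure, almost every point is the center of arbitrarily small cubes with $\lambda(3Q)\le C_n\lambda(\frac12Q)$. So $d\lambda'/d\lambda\le C\eta^{1/2}$ a.e. As $\eta$ is arbitrary, $\lambda'=0$ in the interior of $4Q_0$. Composing translations, we get for each fixed $y\in\mathbb R^{n-1}$:
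$$
\|\lambda*\phi_t(\cdot+ty)-\lambda*\phi_t\|_{L_1(3Q_0)}\to0\quad\text{as }t\to0. \tag{6.10}
$$

*Step 3: Use of the Carleson condition.* Put $a_j=\int_{2Q_0}\alpha(x,\theta^j)^2d\lambda$ and $r=\theta^j$. Fix $i$, and average (6.10), with $t=\theta^ir$, over $|y|\le\theta^{-i}$. This shows that $\lambda*\phi_{\theta^ir}(x)\le Cr^{1-n}\lambda(B'(x,2r))$, up to an error that tends to $0$ in $L_1(3Q_0)$ as $j\to\infty$.

For fixed $K$, Fubini's theorem and Lemma 3.1 therefore give
$$
\sum_{i<K}a_{j+i}\le C\int\sum_{i\ge0}\alpha(x,\theta^ir)^2\,r^{1-n}\lambda(B'(x,2r))\,dx+o(1)\le C\lambda(4Q_0)+o(1).
$$
Here $C$ is independent of $K$. So the Cesàro means of $a_j$ tend to $0$.

On the descendants of $Q\in\mathcal D_j$ in $\mathcal D_{j+i}$ we have $\alpha\le\min\{C,C_i\alpha(Q)\}$. Moreover $\lambda_u\le C_u\lambda$. So (6.8) gives
$$
\sum_{Q'\in\mathcal D_{j+i}}\alpha(Q')^2U(Q')^2|Q'|\le C_{i,u}\,a_j+C\theta^{i\vartheta}.
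$$
Since $i$ is arbitrary, the Cesàro means of the left-hand side tend to $0$. Finally, (4.3) gives $X(Q')\le\frac12X(Q)+C\alpha(Q)U(Q)$ for a child $Q'$ of a small cube $Q$, which yields the same conclusion for $X$. $\square$

### 6.3 A rigidity lemma

**Lemma 6.4.** *Let $u\neq0$ be an entire solution such that $T_j[u,u]=-b_j\lambda_u$ on $\mathbb R^{n-1}$ for $j<n$, with constants $|b_j|\le L$. Assume that there are points $q_k=(z_k,\theta^{-k})$, with $z_0=0$ and $|z_k-z_{k-1}|\le n\theta^{-k}$, such that $\alpha(q_k)\le\alpha_0$ for all $k\ge1$. Then $\zeta$ is affine.*

*Proof.* Let $\tau=\mathbf e_j+b_j\mathbf e_n$ and $v=G_1g$. By Proposition 6.3, $\Sigma_i(u)+\Sigma_i(v)\to0$ along some sequence of generations $i$. Along this sequence, the errors in (5.3) for the pairs $(u,u)$ and $(u,v)$ tend to $0$ in $L_1(Q_0)$, by (6.8).

Since $T_\tau[u,u]=0$, we get $\sum_{Q\in\mathcal D_i}|N_Q\cdot\tau|\,|c_u|^2|Q|\to0$. By the Cauchy–Schwarz inequality, also $\sum_{Q\in\mathcal D_i}|N_Q\cdot\tau|\,|c_uc_v|\,|Q|\to0$. Hence $T_\tau[u,v]=0$ in the interior of $Q_0$.

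We can thus apply (6.3) with $Q=\frac14Q_0$ and $A_\tau=0$, and obtain $\|\partial_\tau(\chi u)\|_{H^a}\le C\|u\|_{(0,1)}$. The same argument applies to all dilates of $u$. So $y=\partial_\tau u$ is an entire solution, with $\|y\|_{q_k}\le C\theta^{k(1-\sigma)}$.

Normalize $y$ at a point $(z_k,R)$ with $R$ very large. The added term $r^\sigma$ in $U(q_k)$ is then at most the norm term. So (4.4) and (4.6) give $\|y\|_{q_{k-1}}\le4C_0\|y\|_{q_k}$. Therefore $\|y\|_{q_0}\le C(4C_0\theta^{1-\sigma})^k\to0$, that is, $\partial_\tau u=0$.

This holds for all $j<n$, so $u$ is a function of $t=N\cdot x$, where $N=(-b,1)$. Let $t_0$ be the least point of its support. The plane $t=t_0$ lies in $\overline\Omega$, so the open halfspace above it lies in $\Omega$. By Lemma 4.2, $u=c(t-t_0)_+^\mu$ with $c\ne0$. This function is not $C^\infty$ near any point of the plane, whereas $u\in C^\infty(\Omega)$. Hence the plane is $\partial\Omega$. $\square$

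### 6.4 The maximal estimate

Choose $\varepsilon_1\le\varepsilon_*/3$ so small that $E(q)\le\varepsilon_1$ implies $\|S_qu\|_{\overline H^a(B_1)}\ge cU(q)$; this is possible by (3.3) and (4.2). Then choose $\alpha_1\le\varepsilon_*/3$ with $C\alpha_1\le\varepsilon_1/2$, where $C$ is the constant in Corollary 4.4 $2^\circ$.

Call $Q$ *good* if $E(Q)\le\varepsilon_1$ and $\alpha(Q)\le\alpha_1$, and *bad* otherwise. A bad child of a small good cube then has $E\le\varepsilon_1$ and $\alpha>\alpha_1$.

**Proposition 6.5.** *For normalized $u$, $\ \sum_{Q\text{ bad}}U(Q)^2|Q|\le C$.*

*Proof. Step 1: Bad cubes that follow many good ones.* Let $M(x,s)$ and $M'(x,s)$ solve the heat equation, with initial values $\lambda_u$ and $(T_j[u,u])_{j<n}$ restricted to $2Q_0$. Then $|M'|\le CM$. Put $\Theta=M|\nabla_x(M'/M)|^2$, or $\Theta=0$ if $M\equiv0$. Since $(\partial_s-\Delta)(|M'|^2/M)=-2\Theta$,
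$$
\iint\Theta\,dx\,ds\le C\lambda_u(2Q_0)\le C. \tag{6.11}
$$

We claim that there is a $J$, independent of $u$ and $\zeta$, with the following property. If $Q$ is bad, $r_Q\le\theta^{2J}$, and the $J$ nearest ancestors of $Q$ are good, then
$$
U(Q)^2|Q|\le J\int_Q\int_{\theta^2r_Q^2}^{r_Q^2}\Theta\,ds\,dx. \tag{6.12}
$$

If not, take counterexamples with $J\to\infty$. By Lemma 4.1, a subsequence of the functions $S_Qu/U(Q)$ converges in $H^a_{\rm loc}$ to an entire solution $u_\infty$ on a limit domain. It is nonzero because $E(Q)\le\varepsilon_1$. The limit domain has $\alpha(0,1)\ge\alpha_1$, and the ancestors of $Q$ provide points $q_k$ as in Lemma 6.4.

The rescaled measures converge weakly, by (5.1). They have mass $O(R^{n-1+2\sigma})$ on $B'(0,R)$ for $R\ge1$, uniformly. So the rescaled functions $M,M'$ converge with all derivatives.

If $\lambda_{u_\infty}\ne0$, the failure of (6.12) shows that in the limit, $M'/M$ is constant in $x$ on an open set, for some $s>0$. By analyticity in $x$ and injectivity of the heat flow, $T_j[u_\infty,u_\infty]=-b_j\lambda_{u_\infty}$ with constants $b_j$. If $\lambda_{u_\infty}=0$, this holds with $b=0$. By Lemma 6.4 the limit domain is a halfspace, which contradicts $\alpha(0,1)\ge\alpha_1$.

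*Step 2: Clusters of bad cubes.* Call a cube *marked* if it, or one of its $J$ nearest ancestors, is bad. We claim that there is a $K\ge2J$, independent of $u$ and $\zeta$, such that each cube $R$ with $r_R\le\theta^K$ admits a $k\in\{1,\dots,K\}$ with
$$
\sum_{Q\subset R\text{ marked},\ r_Q=\theta^kr_R}U(Q)^2|Q|\le\tfrac12U(R)^2|R|. \tag{6.13}
$$

If not, take counterexamples with $K\to\infty$, and let $u_\infty$ be a limit of $S_Ru/U(R)$. On a fixed cube $Q\subset Q_0$, the distance to $u_\infty$ in the norm $\|\cdot\|_Q$ is at most $o(1)+Cr_Q^\sigma$, and the functions $w_Q$ converge in that norm. So the upper limits of the rescaled $U(Q)$ and $X(Q)$ are at most $C$ times their values for $u_\infty$.

For a marked cube, $U^2$ is at most a constant times the value of $X^2+\alpha^2U^2$ at the bad cube that marks it. The failure of (6.13) therefore gives $\sum_{i=k-J}^k\Sigma_i(u_\infty)\ge c>0$ for all $k>J$. This contradicts Proposition 6.3.

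*Step 3: Summation.* Iterating (6.13), we see that the sum of $U(Q)^2|Q|$ over all $Q$ joined to $R$ by a chain of marked cubes is at most $CU(R)^2|R|$.

Every bad cube of side at most $\theta^K$ is joined in this way to a marked cube $R$ that either lies in $\mathcal D_K$ or has an unmarked parent. In the second case, $R$ is bad and its $J$ nearest ancestors are good, so (6.12) applies. The regions of integration in (6.12) are disjoint, and (6.11) completes the proof. $\square$

**Theorem 6.6.** *There are $\varepsilon_0,C>0$ such that for every normalized solution, the function $U^*(z)=\sup_jU(Q_j(z))$ satisfies $\|U^*\|_{L_{2+\varepsilon_0}(Q_0)}\le C$.*

*Proof.* Let $d\lambda_u/dz$ be the density of the absolutely continuous part of $\lambda_u$, and put
$$F(z)^2=\frac{d\lambda_u}{dz}(z)+\sum_{Q\ni z,\ Q\text{ bad}}U(Q)^2.$$
Then $\|F\|_{L_2(Q_0)}\le C$ by Proposition 6.5. We show that
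$$
U(R)\le\frac C{|R|}\int_RF\,dz\quad\text{for all small cubes }R. \tag{6.14}
$$

This is clear if $R$ is bad. If $R$ is good, apply Lemma 5.1, with $v=u$, to the largest tree of good cubes with top $R$. By (5.5), for at least half of the points $z\in R$ we have $U(Q)\ge cU(R)$ for all cubes $Q\ni z$ in the tree. If these cubes are finite in number, the last one has a bad child containing $z$. Otherwise $d\lambda_u/dz=\lim m(z,\theta^j)\ge cU(R)^2$, for a.e. such $z$. In both cases $F(z)\ge cU(R)$, which proves (6.14).

The maximal theorem now gives $\|U^*\|_{L_2}\le C$. By scaling, $\int_R\sup_{z\in Q\subset R}U(Q)^2dz\le CU(R)^2|R|$ for every cube $R$.

For large $\Lambda$, the maximal cubes with $U>\Lambda$ have $U\le C\Lambda$. Hence
$$\int_{\{U^*>\Lambda\}}(U^*)^2dz\le C\Lambda^2|\{U^*>\Lambda\}|.$$
Multiply by $\Lambda^{\varepsilon_0-1}$ and integrate, first with only finitely many generations in the definition of $U^*$. For small $\varepsilon_0$ the right-hand side is absorbed, as in Gehring's lemma. $\square$

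Together with Proposition 5.2 $2^\circ$, this proves Theorem 2.3 for real symbols.

## 7. Nonsymmetric stable generators

Let $P$ be a stable generator, and let $\Omega$ be bounded. We use two known facts.

First, $\langle Py_-,y_+\rangle\le0$ for real $y\in H^a$, since the kernel is negative. This implies the weak maximum principle.

Second, the two half Harnack inequalities hold [DRSV22, Sect. 3]; see also [RS19]. For smooth bounded $y\ge0$, put $I(x,r)=\int y(\tilde x)(r+|\tilde x-x|)^{-n-2a}d\tilde x$. Then
$$
\begin{aligned}
Py\le1\text{ in }B(x,2r)&\implies\sup_{B(x,r)}y\le Cr^{2a}(I(x,r)+1),\\
Py\ge0\text{ in }B(x,2r)&\implies\inf_{B(x,r)}y\ge c\,r^{2a}I(x,r).
\end{aligned} \tag{7.1}
$$
By mollification they extend to compactly supported $y\in H^a$.

*Proof of Theorem 2.3 for stable generators.* Let $u^0,v^0\ge0$ solve (2.2) with $f=g=1$. By the maximum principle, $|u|\le Cu^0$ and $|v|\le Cv^0$.

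*Step 1: Positivity.* We first show that $Pu^0\le1$ in all of $\mathbb R^n$. Let $\eta\ge0$ be a test function, and put $\eta_s=(\eta-u^0/s)_+$. The function $\eta-\eta_s=\min\{\eta,u^0/s\}$ lies in $\dot H^a(\overline\Omega)$. Moreover, $\langle P(\eta-u^0/s),\eta_s\rangle\ge c|\eta_s|_a^2$. Hence
$$
\langle Pu^0,\eta\rangle\le\int\eta\,dx+s\big(\langle P\eta,\eta_s\rangle-c|\eta_s|_a^2\big)\le\int\eta\,dx+Cs|\eta|_a^2 ,
$$
and we let $s\to0$.

In a coordinate chart, the distribution $T_n=T_n[u^0,v^0]$ satisfies, for real $\psi$,
$$
T_n(\psi)=\lim_{s\to0+}\frac1s\Big(\big\langle1-Pu^0,\psi\,(v^0(\cdot+s\mathbf e_n)-v^0)\big\rangle+\big\langle\psi\,(u^0-u^0(\cdot-s\mathbf e_n)),1-P^*v^0\big\rangle\Big).
$$
This is (5.1) with difference quotients in place of derivatives. By the equations, the bracket reduces to $\langle1-Pu^0,\psi\,v^0(\cdot+s\mathbf e_n)\rangle$. So $T_n$ is a nonnegative measure.

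*Step 2: Growth.* For a boundary point $Z$, let $I(r)=I(Z,r)$ be formed with $y=u^0$. Then $I(r)\ge c$ for small $r$. By (7.1), $u^0\le Cr^{2a}I(r)$ on $B(Z,r)$, and $u^0\ge cr^{2a}I(r)$ on some ball of radius $cr$ in $\Omega\cap B(Z,r)$.

The lower bound implies $I(r/2)\ge(1+c)I(r)$. So there is a $\sigma_1<a$ with
$$(Rr)^aI(Rr)\le CR^{\sigma_1}r^aI(r)\quad\text{for }R\ge1.$$
As $1-\delta_0>a$, we may choose $\sigma>\sigma_1$ in Section 3.3.

Since $a<1$, the commutator in (4.1) maps $L_2$ into $H^{-a}$. Hence local $H^a$-norms of solutions are bounded by their supremum, tail and right-hand side. We conclude that
$$
U_{u^0}(z,r)\simeq r^aI(r),\qquad U_u\le CU_{u^0},
$$
and similarly for $v$. It thus suffices to treat the pair $u^0,v^0$.

*Step 3: Conclusion.* For a child $Q'$ of a small cube $Q$ we now have $U(Q')\ge c\theta^{\sigma_1}U(Q)$, with $c$ independent of $\theta$. If $\theta$ is chosen small enough, (4.3) gives $E(Q')\le\frac12E(Q)+C\alpha(Q)$ for *all* small cubes, and likewise for $v^0$. So $\sum_{Q\subset R}\mathcal E(Q)^2|Q|\le C|R|$ for all small $R$. The same holds for the grid extended to $3Q_0$.

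Consequently, every small $R$ has a descendant with $\mathcal E\le\varepsilon_*$ within a bounded number of generations. By (5.4) and positivity, $T_n(3R)\ge c\,UV(R)|R|$. Since $\phi(0)>0$, it follows that $m\ge c\,UV(Q)$ on $W_Q$ for all small $Q$.

Lemma 5.1 therefore applies to the tree of all subcubes of $R$. As in the proof of (6.14), we obtain
$$UV(R)^{1/2}\le\frac C{|R|}\int_R(dT_n/dz)^{1/2}dz.$$
By the maximal theorem, $\sup_jUV(Q_j(z))\in L_1(Q_0)$. Proposition 5.2 $2^\circ$ completes the proof. $\square$

## 8. Large solutions and the nonhomogeneous Dirichlet problem

We prove Theorem 2.4. Let $p$ be real and even, and let $\Omega$ be bounded. Let $G$ be the solution operator of (2.2), and write $\gamma^av=\gamma_0(v/d^a)$.

Formula (2.3), with a field $Y$ such that $Y\cdot\nu\ge1$, gives $\|\gamma^aGg\|_{L_2}^2\le C\|g\|_{H^{1-a}}\|g\|_{H^{-a}}$. We can therefore define a distribution $K\varphi$ by
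$$
\langle K\varphi,g\rangle=\Gamma(a)\Gamma(a+1)\int_{\partial\Omega}p(\nu)\,\varphi\,\overline{\gamma^aGg}\,dS,\qquad g\in C^\infty(\mathbb R^n). \tag{8.1}
$$
It lies in $\dot H^s(\overline\Omega)$ for $s<a-\frac12$. Taking $g=P\eta$ with $\eta\in C_0^\infty(\Omega)$, we see that $PK\varphi=0$ in $\Omega$. We show that $K\varphi$ is the required solution; (2.4) is then just (8.1).

### 8.1 The maximal estimate

We work in a coordinate chart, with the cubes from a fixed small generation $j_0$ on. Let $p_0<2$ be the exponent dual to $2+\varepsilon_0$. Put
$$\Psi=(\mathcal M|\varphi|^{p_0})^{1/p_0}+\|\varphi\|_{L_2},\qquad\Psi_Q=\inf_Q\Psi,$$
so that $\|\Psi\|_{L_2(Q_0)}\le C\|\varphi\|_{L_2}$.

Let $\Lambda=8R_0$. Define $\varphi_Q=\varphi1_{\Lambda\hat Q\setminus\Lambda Q}$, where $\hat Q$ is the parent of $Q$. In generation $j_0$, replace $\Lambda\hat Q$ by all of $\partial\Omega$.

Rescale $Q$ to $Q_0$. By (8.1), the quotient $K\varphi/d^{a-1}$ is invariant under this. Let $\varphi_1$ be $\varphi_Q$ or $\varphi1_{\Lambda Q}$, and let $\mathcal O$ be the $1$-neighborhood of its support. Theorem 6.6, applied to cutoffs of $Gg$, and (3.1) give
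$$
|\langle K\varphi_1,g\rangle|\le C\Psi_Q\big(|Gg|_a+\|g\|_{C^1(\mathcal O)}\big). \tag{8.2}
$$
By (3.1), $|Gg|_a\le C\|d^ag\|_{L_2(\Omega)}$, and also $|Gg|_a\le C\|g\|_{H^{-a}}$ when $g$ is supported in a fixed ball. So (8.2) bounds $K\varphi_1$ locally as a distribution of order one, bounds its tail, and bounds it in $H^a_{\rm loc}$ outside $\overline{\mathcal O}$. There are two consequences:

- By interior estimates, $|K(\varphi1_{\Lambda Q})|\le C\Psi_Q$ at the points of $\Omega\cap B_{R_0}$ where $d\ge c$.
- If $\chi\in C_0^\infty(B_{3R_0})$ equals $1$ on $B_{2R_0}$, then $\chi K\varphi_Q=C\Psi_Q\,u_Q$, where $u_Q$ is a normalized solution.

For $Q\subset R$, let $U_R(Q)$ be the size of $u_R$ at the cube corresponding to $Q$. Let $Q^{(i)}$ be the $i$-th ancestor of $Q$. We have $\varphi=\varphi1_{\Lambda Q}+\sum_{i\ge0}\varphi_{Q^{(i)}}$. So at nontangential points of scale $r_Q$ over $Q$,
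$$
d^{1-a}|K\varphi|\le C\Psi_Q+C\sum_{i\ge0}\theta^i\,\Psi_{Q^{(i)}}U_{Q^{(i)}}(Q). \tag{8.3}
$$

Fix $i$, and let $R=Q^{(i)}$. If $\alpha\le\alpha_0$ on all cubes between $Q$ and $R$, then $U_R(Q)\le C(2C_0)^i$ by Corollary 4.4 $1^\circ$. Otherwise, let $R'$ be the largest such cube with $\alpha(R')>\alpha_0$. Then $U_R(R')\le C(2C_0)^i$, and by (6.8),
$$\sum_{Q\subset R',\,Q^{(i)}=R}U_R(Q)^2|Q|\le C(2C_0)^{2i}|R'|.$$
Each $R'$ occurs for at most $i+1$ cubes $R$, and $\Psi_R\le\Psi_{R'}$. By (4.7) and Carleson's embedding lemma, $\sum_{\alpha(R')>\alpha_0}\Psi_{R'}^2|R'|\le C\|\Psi\|^2_{L_2}$. Hence
$$
\big\|\sup_Q1_Q\,\Psi_{Q^{(i)}}U_{Q^{(i)}}(Q)\big\|_{L_2}\le C(i+1)^{1/2}(2C_0)^i\|\varphi\|_{L_2}.
$$
Since $2C_0\theta\le\frac14$, we can sum in (8.3), and obtain
$$
\|\mathcal N(K\varphi/d^{a-1})\|_{L_2}\le C\|\varphi\|_{L_2}. \tag{8.4}
$$

In particular, $K\varphi$ is integrable on $\Omega$. It has no additional part supported on $\partial\Omega$: it lies in $H^s$ for some $s\in\,]-\frac12,0[$, and a test function is the $H^{-s}$-limit of its cutoffs away from $\partial\Omega$.

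### 8.2 Boundary values

By (8.4), the data $\varphi$ with $\gamma_0(K\varphi/d^{a-1})=\varphi$ a.e. form a closed subspace of $L_2(\partial\Omega)$. We show that it contains all functions
$$\varphi=a\,(Y\cdot\nu)\,\gamma^au,\qquad u=Gf,\quad f\text{ smooth},$$
and that these span a dense subspace.

For such $\varphi$, (2.3) says that $K\varphi=Y\cdot\nabla u-y$, where $y=G(\operatorname{div}(fY)+C_Yu)\in\dot H^a(\overline\Omega)$. Let $q=(z,r)$ with $r=\theta^j\to0$. For a.e. $z$, the following hold in the open tangent halfspace:

- $S_qu\to\gamma^au(Z)\,(\nu\cdot x)^a$ locally uniformly. Hence $rS_q(Y\cdot\nabla u)\to\varphi(Z)(\nu\cdot x)^{a-1}$ in the sense of distributions.
- $rS_qy\to0$ in $L_{2,\rm loc}$, since (6.7) makes the squared norms, integrated in $z$, summable in $j$.
- The tails of $rS_qK\varphi$ are bounded by $C\mathcal M\mathcal N(K\varphi/d^{a-1})(Z)$, which is finite.

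By interior estimates, $rS_qK\varphi\to\varphi(Z)(\nu\cdot x)^{a-1}$ locally uniformly. This is the required nontangential limit.

For the density, it suffices to show that there is no set $S$ of positive measure on which all $\gamma^aGf$ vanish. By Egorov's theorem we may assume that $S\subset Q_0$ and that $\alpha(z,r)\to0$ uniformly on $S$.

Take a very small cube $Q$ with $|Q\cap S|>0$, and rescale it to $Q_0$. With $\chi$ as in Section 8.1, we have $P(\chi w_Q)=\chi Pw_Q+[P,\chi]w_Q$. The commutator term is smooth near $\overline B_{R_0}$, with uniform bounds, and also outside $B_{3R_0}$. Approximate it in $H^{-a}$ by a smooth $f$ that differs from it only in $B_{4R_0}\setminus B_{R_0}$. By (3.6) and (3.1), $|Gf-\chi w_Q|_a$ is as small as we please when $Q$ is small enough.

A cutoff of $Gf$ is then a bounded multiple of a normalized solution. On the cubes of generation $i$ it has $X\le C\theta^{i\sigma}+o(1)$ and $U\ge c-o(1)$ as $r_Q\to0$, by (3.3). Choosing first $i$ large and then $Q$ small, we get $E\le c_0$ on these cubes. By Corollary 4.4 $2^\circ$, $\mathcal E(Q_j(z))\to0$ for $z\in Q\cap S$. By Proposition 5.2 $1^\circ$, $\gamma^aGf\neq0$ a.e. on $Q\cap S$. This proves the density.

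### 8.3 Uniqueness

Let $u$ be a solution with $\varphi=0$. Let $\mathcal N_t$ be the nontangential maximal function of $u/d^{a-1}$, restricted to $d\le t$. Then $\|\mathcal N_t\|_{L_2}$ is bounded, and tends to $0$ as $t\to0$.

Let $g\in C_0^\infty(\Omega)$ and $v=Gg$. By Theorem 2.3, the function $V^*=1+\mathcal M\mathcal N(v/d^a)$ lies in $L_2(\partial\Omega)$. We have $\int_{B(Z,R)}|v|\,dx\le CR^{n+a}V^*(Z)$. By interior estimates, $|\nabla^jv|\le C_jd^{a-j}V^*(Z)$ in the nontangential region at $Z$.

Let $\chi_s\in C_0^\infty(\Omega)$ vanish for $d<s$ and equal $1$ for $d>2s$, with $\nabla^j\chi_s=O(s^{-j})$. For small $s$ and for $x$ in the nontangential region at $Z$,
$$
|g-P(\chi_sv)|(x)\le Cs^{1+a}(s+d(x))^{-1-2a}\,V^*(Z).
$$
For $d(x)\le4s$ this follows from the bounds just stated, since $g(x)=0$. For $d(x)>4s$, the left-hand side is $|P((1-\chi_s)v)(x)|$, and the estimate follows by integrating the kernel over the strip $d<2s$.

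Since $\int u\,\overline{P(\chi_sv)}\,dx=0$, we obtain
$$
\Big|\int u\,\bar g\,dx\Big|\le C\|V^*\|_{L_2}\int_0^\infty t^{a-1}(1+t)^{-1-2a}\,\|\mathcal N_{st}\|_{L_2}\,dt .
$$
The right-hand side tends to $0$ as $s\to0$. Hence $u=0$, and Theorem 2.4 is proved. $\square$

**Remark 8.1.** When $p$ is not even, we obtain a boundary value only for the product $u\bar v/d^{2a}$. No claim is made about the separate quotients $u/d^\mu$ and $v/d^{\bar\mu'}$. Where both have limits, their product is the boundary term in (2.3), and the formula agrees with those of [G22] and [DRSV22].
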